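# The Capacity Region of the Broadcast Erasure Channel with Feedback Encodes the Entropy Region

Claude

*Autonomous unpublished manuscript*

**Abstract—** The broadcast packet erasure channel with feedback is a basic model of a wireless downlink with acknowledgments. Its capacity region is known for up to three users and for some special classes of channels. In all these cases it is a polytope achieved by linear network coding. The general case has been open since 2010. In this paper, we show that this picture does not extend to many users. For every $m$, we construct a family of channels and an affine map from polymatroids on $m$ elements to rate vectors. Up to constant factors and a vanishing error, the normalized excess time needed to deliver these rates equals the distance of the polymatroid from the entropy region. Achievability uses a buffer-aided protocol with a nonlinear broadcast mode, and the converse holds for all feedback codes. Three consequences follow. With 13 users, linear codes fail to achieve capacity over any field. With 40 users, linear programs of bounded size cannot describe the capacity region. Finally, by a recent undecidability theorem of Yashfe, no algorithm produces an algebraic description of the capacity region for each number of users.

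**Index Terms—** Broadcast erasure channel, feedback, capacity region, buffer-aided transmission, entropy region, nonlinear network coding.

## I. Introduction

In a broadcast packet erasure channel, a source sends independent messages to $K$ users. Each packet reaches a random subset of the users, and acknowledgments tell the source which subset it was. A packet that misses its own user may be overheard by others, so one retransmission can later serve several users. Georgiadis and Tassiulas [2] found the capacity region for $K=2$. Wang [3] and Gatzianas, Georgiadis, and Tassiulas [4] derived an outer bound with one linear inequality for each ordering of the users. They showed that linear codes achieve it for $K=3$, for symmetric channels, and for independent erasures under a fairness condition. For general $K$, Wang gave an inner bound in the form of a linear program and reported that the two bounds meet in almost all of his numerical experiments. Later work added channel memory [5] and multiple inputs and relays [6]. The capacity region for general $K$ has remained open. In particular, it has not been known whether linear codes suffice, or whether some finite linear program describes the region.

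Buffering is a general way to deal with a time-varying channel. For the bidirectional relay channel, Jamali, Zlatanov, Ikhlef, and Schober [1] let the channel state determine which buffers are filled or emptied in each slot. Their broadcast mode empties two buffers with one codeword, and each user cancels the part that it already knows. They showed that large buffers make the rate region depend only on the long-term average flows through the buffers. Our protocol has a similar property. Since only average flows matter, the channel statistics can be chosen to load the buffers with prescribed amounts of data, known to prescribed sets of users. We choose the loads so that emptying the buffers quickly is the same task as realizing a given vector of joint entropies.

Our main result, Theorem 1, makes this correspondence quantitative in both directions. It has the following consequences.

1. For $K\ge 13$, there are channels on which nonlinear codes strictly outperform all linear codes (Theorem 2).
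2. For $K\ge 40$, there is no bound, in terms of $K$, on the size of a linear program describing the capacity region (Theorem 3).
3. No algorithm outputs, for each $K$, a description of the capacity region by polynomial inequalities, even with auxiliary real variables (Theorem 4).

Thus, the capacity problem has no general solution of the kind found in [2]–[4]. Our channels have correlated erasures and the gaps are very small, so these results concern the structure of the region and not practical throughput.

We note that related phenomena are known for noiseless networks. Linear codes are insufficient for network coding [7] and index coding [8], these two problems are equivalent [9], and network coding solvability is undecidable [10]. The closest result in spirit is that of Chan and Grant [11], who embedded the entropy region in the capacity region of a multi-hop wired network. In all of these works, the topology or the side information is part of the input. The same holds for the erasure channel with message side information in [12]. Here there is one hop and no initial side information. The source cannot choose who overhears a packet, it may code across messages before any erasure occurs, and every erasure pattern affects all messages. Our converse must therefore recover the entropy vector from an arbitrary feedback code.

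Section II gives the model and the facts about entropy that we use. Section III presents the construction and the main theorem, and Section IV derives the consequences. Section V contains a numerical example, and Section VI concludes the paper.

## II. System Model and Problem Formulation

In this section, we describe the channel, the transmission modes of our protocol, and the entropy region.

### A. Channel Model

In slot $t$, the source sends a packet $X_t\in\mathbb F_q$. A set $E(t)\subseteq[K]=\{1,\dots,K\}$ of users sees an erasure, and the other users receive $X_t$. The sets $E(t)$ are i.i.d. with law $Q$ and independent of the messages. All nodes learn $E(t)$ at the end of slot $t$. Logarithms are to base $q$ unless stated otherwise.

Given $R=(R_1,\dots,R_K)\ge0$, the message $W_k$ for user $k$ consists of $\lfloor nR_k\rfloor$ packets. All message packets are independent and uniform. The input $X_t$ is a function of the messages and of $E(1),\dots,E(t-1)$. A code is *linear* if, for each realization of the erasure sets, $X_t$ is a linear function of the messages over the prime field of $\mathbb F_q$. This includes scalar and vector linear codes. The decoders are unrestricted.

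**Definition 1.** The *completion time* $T(R)$ is the infimum of all $T$ for which there are codes with $\lceil nT\rceil$ slots whose error probability tends to zero as $n\to\infty$. The capacity region is $\mathcal C(Q)=\{R:T(R)\le1\}$. Restricting to linear codes defines $T_{\rm lin}(R)$ and $\mathcal C_{\rm lin}(Q)$.

For $T>0$, we have $R/T\in\mathcal C(Q)$ if and only if $T(R)\le T$.

### B. Transmission Modes and Buffers

We use channels with $K+1$ states. In state $j\in\{0,\dots,K\}$, the erasure set is $E_j$, where

$$E_0=\emptyset,\qquad j\in E_j\subseteq\{j,\dots,K\}\quad(j\ge1).\tag{1}$$

Fix $0<\eta\le1/4$ and *loads* $a_k\ge0$. The state probabilities and the rates are

$$P_j=\eta^{K+1-j}\quad(j\ge1),\qquad P_0=1-\sum_{j\ge1}P_j\ge1-2\eta,\qquad R_k=\eta^{k-1}a_k.\tag{2}$$

The source has buffers $B_0,\dots,B_K$ and the following modes.

$\mathcal M_k$, $k\in[K]$: The source sends a new packet of user $k$ once. If the state is $k$, the packet is stored in $B_k$. If user $k$ misses the packet in any other state, it is stored in $B_0$.

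$\mathcal M_0$: The source computes one common message from all buffers and broadcasts it to all users with an erasure code.

**Lemma 1.** Suppose that all packets have been sent in modes $\mathcal M_1,\dots,\mathcal M_K$. With probability tending to one, $B_k$ holds $n\eta^Ka_k+o(n)$ packets for each $k\ge1$, and $B_0$ holds at most $2n\eta^{K+1}\sum_ka_k+o(n)$ packets. Every user outside $E_k$ knows the contents of $B_k$.

*Proof:* See Appendix A.

Thus $B_1,\dots,B_K$ fill on the common scale $\eta^K$, while $B_0$ is smaller by a factor of order $\eta$.

### C. The Entropy Region

Let $N=\{1,\dots,m\}$. A *polymatroid* is a nondecreasing submodular function $h$ on the subsets of $N$ with $h(\emptyset)=0$. A function $M$ is *modular* if $M(S)=\sum_{e\in S}M_e$ for real numbers $M_e$. The *entropy region* $\overline\Gamma^*_m$ is the closure of the set of vectors $(H(V_S))_{S\subseteq N}$, where $V_1,\dots,V_m$ range over finite-valued random variables. We write

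$$\mathcal P_m=\{h\text{ a polymatroid}:h(N)\le1\},\qquad d(h)=\min_{g\in\overline\Gamma^*_m}\|h-g\|_\infty .$$

We use the following known results.

**F1** [13]. The set $\overline\Gamma^*_m$ is a convex cone. Hence it contains every vector $(H(V_S\mid U))_S$ and every nonnegative modular function.

**F2** [14]. If $g\in\overline\Gamma^*_m$, then $g^{\rm ti}\in\overline\Gamma^*_m$, where

$$g^{\rm ti}(S)=g(S)-\sum_{e\in S}\big[g(N)-g(N\setminus\{e\})\big].$$

**F3** [15]. If $g(S)$ is the dimension of the sum of the subspaces indexed by $S$, among four subspaces of a vector space, then

$$\mathrm{Ing}(g):=g(12)+g(13)+g(14)+g(23)+g(24)-g(1)-g(2)-g(34)-g(123)-g(124)\ge0 .$$

**F4** [16]. The cone $\overline\Gamma^*_4$ is not polyhedral.

**F5** [17]. No algorithm decides, given $m$ and an integer vector $h$, whether $h\in\overline\Gamma^*_m$.

The preprint result F5 is used only in Theorem 4.

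## III. Completion Time and the Entropy Region

In this section, we assign a channel to the ground set $N$ and a rate vector to each $h\in\mathcal P_m$. We then bound the completion time from both sides.

### A. Construction

There are two kinds of users. A *carrier* has a label $(\pi,e)$, where $\pi$ is an ordering of $N$ and $e\in N$. A *probe* has a label $S\subseteq N$. Let $\mathcal U$ be a set of $K$ such labels. Number them so that the carriers precede the probes, and carriers with the same $\pi$ appear in increasing order of $e$. We identify each user, and the state with the same number, with its label. Define

$$E_{(\pi,e)}=\{(\pi,e')\in\mathcal U:e'\ge e\}\cup\{S\in\mathcal U:e\notin S\},\qquad E_S=\{S\}.\tag{3}$$

These sets satisfy (1). With the probabilities in (2), they define a channel $Q_\eta$, which does not depend on $h$.

For $h\in\mathcal P_m$, let $A_{\pi,e}$ be the set of elements that precede $e$ in $\pi$. Put

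$$a_{(\pi,e)}=1-\big[h(A_{\pi,e}\cup\{e\})-h(A_{\pi,e})\big],\qquad a_S=|S|-h(S),\qquad L=m-h(N).\tag{4}$$

Then $a_{(\pi,e)}\in[0,1]$ and $a_S,L\in[0,m]$. Equations (2) and (4) define a rate vector $R(h,\eta)$ that is affine in $h$.

By submodularity, the bracketed increments in (4) sum over $e\in S$ to at most $h(S)$. They sum to exactly $h(S)$ when $S$ is an initial segment of $\pi$, and in particular when $S=N$. Therefore

$$\sum_{e\notin S}a_{(\pi,e)}\le L-a_S,\quad\text{with equality if }S\text{ is an initial segment of }\pi.\tag{5}$$

We say that $S$ is *covered* if it is an initial segment of some $\pi$ such that $(\pi,e)\in\mathcal U$ for all $e\notin S$. We call $\mathcal U$ *complete* if every $S\subseteq N$ is covered and is the label of a probe in $\mathcal U$. The set of all labels is complete. For $m=4$, the 16 probes and the 24 carriers of the orderings

$$1234,\quad2341,\quad3412,\quad4123,\quad1324,\quad2413$$

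form a complete set with $K=40$.

### B. Main Result

Define the normalized excess completion time

$$\Delta(h,\eta)=\eta^{-K}\Big[T\big(R(h,\eta)\big)-\sum_kR_k(h,\eta)\Big]-L .$$

Define $\Delta_{\rm lin}$ in the same way from $T_{\rm lin}$.

**Theorem 1.** Let $\mathcal U$ be complete. For every $q$, every $h\in\mathcal P_m$, and every $0<\eta\le1/4$,

$$\frac{d(h)}{2m+1}-2m\eta\ \le\ \Delta(h,\eta)\ \le\ (6m+4)\,d(h)+4m(K+1)\eta .\tag{6}$$

In particular, $\Delta(h,\eta)\to0$ as $\eta\to0$ if and only if $h\in\overline\Gamma^*_m$.

*Proof:* See Appendix D.

The theorem follows from two propositions, which do not require $\mathcal U$ to be complete.

**Proposition 1.** For every $\mathcal U$, the upper bound in (6) holds. It is achieved by a protocol that uses the modes $\mathcal M_0,\dots,\mathcal M_K$.

*Proof:* See Appendix B.

**Proposition 2.** For every $\mathcal U$ and every $\gamma>0$, there are $g\in\overline\Gamma^*_m$, a modular function $M$, and a constant $c$ such that $u=g+M+c$ satisfies

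$$u(S)\le h(S)+\Delta(h,\eta)+\gamma\quad\text{if }S\text{ is a probe in }\mathcal U,\tag{7}$$

$$u(S)\ge h(S)-2m\eta-\gamma\quad\text{if }S\text{ is covered}.\tag{8}$$

For $m=4$, the same statement holds with $\Delta_{\rm lin}$ in place of $\Delta$ and with the additional property $\mathrm{Ing}(g)\ge0$.

*Proof:* See Appendix C.

**Remark 1.** The function $g$ is the normalized conditional entropy vector of $m$ groups of packets, namely those sent in the states $(\pi,e)$ for each fixed $e$. These packets are well defined for any code. They also carry a large amount of unrelated traffic, but it contributes only to the modular term, which F2 removes.

**Remark 2.** In [3], each user sees only its own erasures, and $q$ may be arbitrarily large. Our results hold in that model too. The converse is independent of $q$. For achievability, the source appends the states seen in modes $\mathcal M_1,\dots,\mathcal M_K$ to the common message. This costs $n\log_q(K+1)\sum_kR_k+o(n)$ packets, which is negligible as $q\to\infty$.

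## IV. Consequences for the Capacity Region

### A. Linear Network Coding

**Theorem 2.** For every $K\ge13$, there is a $K$-user channel $Q$ and a rate vector that lies in $\mathcal C(Q)$ for every $q$ and in $\mathcal C_{\rm lin}(Q)$ for no $q$.

*Proof:* See Appendix E. The channel is given in Section V.

### B. Finite Descriptions

**Theorem 3.** For every $K\ge40$ and every integer $r$, there is a $K$-user channel whose capacity region is not the projection of a polyhedron defined by at most $r$ linear inequalities.

**Theorem 4.** Fix $q$. There is no algorithm that, given $K$, outputs a first-order formula $\Phi_K(Q,R)$ over the ordered field of real numbers, with rational coefficients, that holds exactly when $R\in\mathcal C(Q)$.

*Proof of Theorems 3 and 4:* See Appendix E.

**Remark 3.** Theorem 3 allows the coefficients of the linear program to depend on $Q$ in any way. Theorem 4 covers linear, semidefinite, and polynomial programs whose coefficients are rational functions of $Q$, as well as finite unions and intersections of their feasible sets. The bounds in [3] and [4] are of this form. Theorem 4 does not exclude numerical approximation of the capacity region of a given channel.

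## V. Numerical Example

Let $V_3,V_4$ be independent uniform bits, and let $V_1=V_3\wedge V_4$ and $V_2=V_3\vee V_4$. This is a classical example that violates Ingleton's inequality; see [18]. Let $h(S)$ be half the entropy of $V_S$ in bits. Then $h\in\mathcal P_4$, $d(h)=0$, and $L=3$. Its values are as follows:

- $h(1)=h(2)=s:=1-\frac38\log_23\approx0.40564$;
- $h(3)=h(4)=1/2$;
- $h(S)=3/4$ for every pair $S$ other than $\{3,4\}$;
- $h(S)=1$ for $S=\{3,4\}$ and for $|S|\ge3$.

Hence $\mathrm{Ing}(h)=3/4-2s<-0.0612$.

Table I lists a set $\mathcal U$ of 13 users. Its probes are the five sets with a positive sign in $\mathrm{Ing}$. Its carriers cover the five sets with a negative sign: the ordering $1234$ covers $\{1\}$ and $\{1,2,3\}$, the ordering $2143$ covers $\{2\}$ and $\{1,2,4\}$, and the ordering $3412$ covers $\{3,4\}$.

**Table I. A channel on which linear codes are suboptimal.**

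| User $k$ | Label | Erasure set $E_k$ | Load $a_k$ |
|---|---|---|---|
| 1 | $(1234,2)$ | $\{1,2,3,10,11\}$ | $1/4+s$ |
| 2 | $(1234,3)$ | $\{2,3,9,11,13\}$ | $3/4$ |
| 3 | $(1234,4)$ | $\{3,9,10,12\}$ | $1$ |
| 4 | $(2143,1)$ | $\{4,5,6,12,13\}$ | $1/4+s$ |
| 5 | $(2143,3)$ | $\{5,6,9,11,13\}$ | $1$ |
| 6 | $(2143,4)$ | $\{6,9,10,12\}$ | $3/4$ |
| 7 | $(3412,1)$ | $\{7,8,12,13\}$ | $1$ |
| 8 | $(3412,2)$ | $\{8,10,11\}$ | $1$ |
| 9, 10, 11, 12, 13 | $\{1,2\},\{1,3\},\{1,4\},\{2,3\},\{2,4\}$ | $\{k\}$ | $5/4$ |

For $\eta=10^{-5}$, Appendix E shows that

$$T(R)\le\sum_kR_k+3.003\,\eta^{13},\qquad T_{\rm lin}(R)\ge\sum_kR_k+3.012\,\eta^{13}.\tag{9}$$

The gap is about $0.3\%$ of the retransmission time. Retransmissions make up only a tiny part of the total time, and we have not tried to optimize either the gap or the number of users.

## VI. Conclusion

We have embedded the entropy region in the capacity regions of broadcast erasure channels with feedback. Buffers turn the channel statistics into a prescribed side-information problem, and the converse extracts an entropy vector from any code that solves this problem quickly. It follows that linear network coding is not optimal in general, that linear programs of bounded size do not describe the capacity region, and that no computable algebraic description exists for all $K$. We do not know the smallest $K$ for which Theorems 2 and 3 hold, or whether they hold for independent erasures.

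## Appendix A: Proof of Lemma 1

A packet of user $k$ enters $B_k$ with probability $P_k$, and $R_kP_k=\eta^Ka_k$. By (1), user $k$ is erased only in states $1\le j\le k$. Hence the packet enters $B_0$ with probability at most $\sum_{1\le j<k}P_j\le2\eta^{K+2-k}$, and $2\eta^{K+2-k}R_k=2\eta^{K+1}a_k$. The buffer sizes follow from the law of large numbers. Every packet in $B_k$ was sent in state $k$, so all users outside $E_k$ received it. ∎

## Appendix B: Proof of Proposition 1

Fix $\tau>d(h)$ and put $\nu=n\eta^K$. Let $\mu_k$ consist of the first $\lfloor\nu a_k\rfloor$ packets of $B_k$, padded with zeros if necessary. Move any remaining packets of $B_k$ to $B_0$.

By (3) and Lemma 1, the users have the following side information:

- A carrier $(\pi,e)$ knows every $\mu_k$ except, possibly, those of carriers with the same $\pi$.
- A probe $S$ knows $\mu_{(\pi,e)}$ whenever $e\in S$, and it knows the messages of all other probes.

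We construct an index from which every user $k$ recovers $\mu_k$. The construction combines type classes, as in [19], with covering by random translates, as in [20].

### A. Broadcast Code

Choose finite-valued random variables whose entropy vector is at distance less than $\tau$ from $h$. Let $\mathcal T$ be the class of sequences of length $\lfloor\nu\rfloor$ with a fixed joint type, chosen to converge to their distribution. Its projection $\mathcal T_S$ onto the components in $S$ is the marginal type class. Thus, for large $n$,

$$\big|\log|\mathcal T_S|-\nu h(S)\big|\le\nu\tau\qquad\text{for all }S\subseteq N.\tag{10}$$

By permutation symmetry, each point of $\mathcal T_S$ has exactly $|\mathcal T|/|\mathcal T_S|$ preimages in $\mathcal T$.

Let $\mathcal A=\mathbb F_q^{\lceil\nu(1+3\tau)\rceil}$. Since $h(\{e\})\le1$, we can inject each $\mathcal T_{\{e\}}$ into $\mathcal A$. We then regard $\mathcal T$ as a subset of $\mathcal A^m$.

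The index $x$ takes $q^{\lceil\nu(L+(3m+2)\tau)\rceil}$ values. Draw the following independently and uniformly:

- an element $\varphi_{\pi,e}(w)\in\mathcal A$ for each carrier $(\pi,e)$ and each possible value $w$ of its message;
- a shift $\sigma(x,\boldsymbol\mu)\in\mathcal A^m$ for each index $x$ and each possible tuple $\boldsymbol\mu$ of probe messages.

The source forms $z\in\mathcal A^m$ by

$$z_e=\sum_{\pi:\,(\pi,e)\in\mathcal U}\varphi_{\pi,e}\big(\mu_{(\pi,e)}\big).$$

It selects the first $x$ for which

$$z-\sigma(x,\boldsymbol\mu)\in\mathcal T.\tag{11}$$

### B. Error Analysis

Fix the messages. All probabilities below refer to the random code.

*Encoding.* Each $x$ satisfies (11) independently with probability $|\mathcal T|/|\mathcal A|^m$. By (10), this is at least $q^{-\nu(L+(3m+1)\tau)-m}$. Hence the search fails with probability at most $\exp(-q^{\nu\tau-m})$.

From now on, condition on the values of $\varphi$ at the true messages and on the shifts $\sigma(\cdot,\boldsymbol\mu)$ for the true $\boldsymbol\mu$. These determine $z$ and $x$. Assume that the search succeeded.

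*Probes.* The probe $\emptyset$ has no message. Any other probe $S$ knows $z_S$. It looks for a value of its own message such that the resulting tuple $\boldsymbol\mu'$ satisfies $z_S-\sigma_S(x,\boldsymbol\mu')\in\mathcal T_S$. The true value passes this test. For a wrong value, the shift is still uniform. The probability that some wrong value passes is therefore at most

$$q^{\nu a_S}\,\frac{|\mathcal T_S|}{|\mathcal A|^{|S|}}\le q^{\nu(\tau-3\tau|S|)}\le q^{-2\nu\tau}.$$

*Carriers.* A carrier with ordering $\pi$ looks for values of all messages with that ordering such that (11) holds. Consider a wrong tuple that differs from the true one exactly on a nonempty set $D\subseteq N$. It gives a vector $z'$ that agrees with $z$ outside $D$ and is uniform on the coordinates in $D$. By (10), it passes the test with probability

$$\frac{|\mathcal T|}{|\mathcal T_{N\setminus D}|\,|\mathcal A|^{|D|}}\le q^{\nu[h(N)-h(N\setminus D)+2\tau-|D|(1+3\tau)]}.$$

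By (5) with $S=N\setminus D$, there are at most $q^{\nu[|D|-h(N)+h(N\setminus D)]}$ such tuples. The product of these two bounds is at most $q^{-\nu\tau}$.

A union bound over the finitely many $S$, $\pi$, and $D$ shows that the failure probability tends to zero, uniformly in the messages. Averaging over the actual distribution of the messages gives a deterministic code with vanishing error probability.

### C. Total Time

Modes $\mathcal M_1,\dots,\mathcal M_K$ use at most $n\sum_kR_k$ slots. In mode $\mathcal M_0$, the common message consists of $x$ and the contents of $B_0$. Together with its earlier receptions, this gives each user its whole message.

Since $\sum_ka_k\le Km$, Lemma 1 shows that the common message has at most

$$n\eta^K\big[L+(3m+2)\tau+2Km\eta\big]+o(n)$$

packets, with probability tending to one. Every user receives each slot with probability at least $1-2\eta$. A random linear erasure code therefore delivers the common message to all users at any rate below $1-2\eta$. Using $(1-2\eta)^{-1}\le1+4\eta\le2$ and $L\le m$, we obtain

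$$\Delta(h,\eta)\le4m\eta+(6m+4)\tau+4Km\eta .$$

Letting $\tau\downarrow d(h)$ completes the proof. ∎

## Appendix C: Proof of Proposition 2

Write $\Sigma=\sum_kR_k$ and $\Delta'=\Delta(h,\eta)+\gamma/2$. Take codes with vanishing error probability and $\ell=\lceil nT\rceil$ slots, where $T=\Sigma+\eta^K(L+\Delta')$. Below, $o(1)$ refers to $n\to\infty$ with $\eta$ fixed.

### A. Basic Inequalities

Let $J_t$ be the state in slot $t$, and let $J=(J_1,\dots,J_\ell)$. For a set $\mathcal F$ of states, let $Z_{\mathcal F,t}=X_t$ if $J_t\in\mathcal F$, and let it be an erasure symbol otherwise. Write $Z_{\mathcal F}$ for the whole sequence and $P(\mathcal F)=\sum_{j\in\mathcal F}P_j$. User $k$ observes $Z_{\mathcal H_k}$, where $\mathcal H_k=\{j:k\notin E_j\}$.

For a set $B$ of users, define

$$f(\mathcal F,B)=\frac1n\sum_{t=1}^{\ell}H\big(X_t\mid Z_{\mathcal F}^{t-1},W_B,J^{t-1}\big).$$

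Then $0\le f\le T+o(1)$. Also, $f$ is nonincreasing in $\mathcal F$, because conditioning reduces entropy.

Future states are independent of the messages and of the past, and $J_t$ is independent of $(W_{[K]},X^t,J^{t-1})$. The chain rule therefore gives

$$H(Z_{\mathcal F}\mid W_B,J)=nP(\mathcal F)f(\mathcal F,B).\tag{12}$$

This is the usual entropy-leakage identity for delayed state information; see, e.g., [21].

If $\mathcal F\supseteq\mathcal H_k$ and $k\notin B$, Fano's inequality gives $I(W_k;Z_{\mathcal F}\mid W_B,J)\ge nR_k-o(n)$. Combining this with (12) and the monotonicity of $f$, we obtain, for every $\mathcal F$ and every $k\notin B$,

$$f(\mathcal F,B)\ge\frac{R_k}{P(\mathcal F\cup\mathcal H_k)}+f\big(\mathcal F\cup\mathcal H_k,B\cup\{k\}\big)-o(1).\tag{13}$$

Applying (13) to all users in turn shows that $T\ge\Sigma$. Hence $L+\Delta'\ge0$.

For $S\subseteq N$, let $\mathcal F_S$ consist of all states except the carrier states $(\pi,e)$ with $e\notin S$. It contains state $0$, so $P(\mathcal F_S)\ge1-2\eta$. Put

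$$G(S)=\frac1nH(Z_{\mathcal F_S}\mid J),\qquad v(S)=\eta^{-K}\big[G(S)-P(\mathcal F_S)\Sigma\big].$$

### B. Upper Bound from a Probe

Let user $k$ be the probe $S$, and put $p=P(\mathcal H_k)$. By (3), we have $\mathcal H_k=\mathcal F_S\setminus\{k\}$, so $P(\mathcal F_S)=p+P_k$. Monotonicity and (13) give

$$f(\mathcal F_S,\{k\})\le f(\mathcal H_k,\{k\})\le T-R_k/p+o(1).$$

Using $H(Z_{\mathcal F_S}\mid J)\le H(W_k)+H(Z_{\mathcal F_S}\mid W_k,J)$ and (12), we get

$$G(S)\le R_k+(p+P_k)\Big(T-\frac{R_k}{p}\Big)+o(1)=P(\mathcal F_S)\,T-\frac{R_kP_k}{p}+o(1).$$

Since $R_kP_k=\eta^Ka_S$, $p\le1$, and $L+\Delta'\ge0$, it follows that

$$v(S)\le L-a_S+\Delta'+o(1).\tag{14}$$

### C. Lower Bound from the Carriers

Let $S$ be covered by $\pi$. Starting from $f(\mathcal F_S,\emptyset)$, apply (13) to the users $(\pi,e)$ with $e\notin S$, in decreasing order of $e$. Then apply it to all other users in any order.

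Consider the step for $k=(\pi,e)$. State $k$ is not in $\mathcal F_S$. By (3), it erases every user $(\pi,e')$ with $e'\ge e$, and these include all users treated up to this step. So state $k$ is missing from the set in the denominator of (13). This step therefore contributes at least

$$\frac{R_k}{1-P_k}\ge R_k+\eta^Ka_k .$$

Each of the other users $k$ contributes at least $R_k$. By the equality case of (5),

$$f(\mathcal F_S,\emptyset)\ge\Sigma+\eta^K(L-a_S)-o(1).$$

Now use (12), $P(\mathcal F_S)\ge1-2\eta$, and $0\le L-a_S\le m$. This gives

$$v(S)\ge L-a_S-2m\eta-o(1).\tag{15}$$

### D. The Entropy Vector

Let $V_e$ be the sequence $Z_{\mathcal F}$ for the set $\mathcal F$ of carrier states with second component $e$. Let $U=(Z_{\mathcal F_\emptyset},J)$, and define

$$g(S)=\frac{H(V_S\mid U)}{n\eta^K}=\eta^{-K}\big[G(S)-G(\emptyset)\big].$$

By F1, $g\in\overline\Gamma^*_m$.

Put $u(S)=v(S)-L+|S|$. The function $P(\mathcal F_S)-P(\mathcal F_\emptyset)$ is modular in $S$, so $u-g$ is a modular function plus a constant. Since $a_S=|S|-h(S)$, inequalities (14) and (15) give (7) and (8) for large $n$.

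For linear codes, repeat the argument with $\Delta_{\rm lin}$. Given a value of $J$, the variables $V_e$ and $Z_{\mathcal F_\emptyset}$ are linear functions of a uniform vector. Their conditional entropies are proportional to dimensions of sums of subspaces, taken modulo the subspace corresponding to $Z_{\mathcal F_\emptyset}$. Applying F3 and averaging over $J$ gives $\mathrm{Ing}(g)\ge0$. ∎

## Appendix D: Proof of Theorem 1

The upper bound is Proposition 1. For the lower bound, take $g$, $M$, and $u$ from Proposition 2. Since $\mathcal U$ is complete, (7) and (8) hold for all $S$, including $S=\emptyset$. Subtracting $u(\emptyset)=c$ gives

$$g+M=h+\varepsilon,\qquad\|\varepsilon\|_\infty\le\Delta(h,\eta)+2m\eta+2\gamma .$$

The map $g\mapsto g^{\rm ti}$ is linear, sends modular functions to zero, and has norm at most $2m+1$. Hence $g^{\rm ti}=h^{\rm ti}+\varepsilon^{\rm ti}$.

The function $h-h^{\rm ti}$ is modular and nonnegative. By F1 and F2,

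$$h+\varepsilon^{\rm ti}=g^{\rm ti}+(h-h^{\rm ti})\in\overline\Gamma^*_m .$$

Thus $d(h)\le(2m+1)\big(\Delta(h,\eta)+2m\eta+2\gamma\big)$. Letting $\gamma\to0$ completes the proof. ∎

## Appendix E: Proofs of Theorems 2–4

Adding users who are never erased, and setting their rates to zero, leaves the completion times unchanged. It therefore suffices to prove Theorem 2 for $K=13$ and Theorem 3 for $K=40$.

### A. Theorem 2

Take $h$ and $\mathcal U$ from Section V. Since $d(h)=0$, Proposition 1 gives $\Delta(h,\eta)\le224\eta$.

For linear codes, take $u=g+M+c$ from Proposition 2. The expression $\mathrm{Ing}$ has five terms of each sign, and each element of $N$ occurs equally often with either sign. It therefore vanishes on constants and on modular functions, so $\mathrm{Ing}(u)=\mathrm{Ing}(g)\ge0$.

Apply (7) to the five positive terms and (8) to the five negative terms, and let $\gamma\to0$. This gives

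$$0\le\mathrm{Ing}(h)+5\Delta_{\rm lin}(h,\eta)+40\eta .$$

Hence $\Delta_{\rm lin}(h,\eta)\ge0.0122-8\eta$. For $\eta=10^{-5}$, the two estimates give (9), for every $q$. The vector $R/\big(\sum_kR_k+3.01\,\eta^{13}\big)$ thus has the required properties. ∎

### B. Theorem 3

For a complete set $\mathcal U$, define

$$T_\eta(h)=\sum_kR_k(h,\eta)+\eta^K\big[L+4m(K+1)\eta\big],$$

$$\mathcal D_\eta=\big\{h\in\mathcal P_m:R(h,\eta)/T_\eta(h)\in\mathcal C(Q_\eta)\big\}.$$

The function $T_\eta$ is positive and affine on $\mathcal P_m$. By Theorem 1,

$$\overline\Gamma^*_m\cap\mathcal P_m\subseteq\mathcal D_\eta\subseteq\big\{h\in\mathcal P_m:d(h)\le(2m+1)(4mK+6m)\eta\big\}.\tag{16}$$

Take $m=4$ and $K=40$. Suppose that every $\mathcal C(Q_\eta)$ is the projection of a polyhedron defined by at most $r$ inequalities. Such a polyhedron has at most $2^r$ nonempty faces, so $\mathcal C(Q_\eta)$ is defined by at most $2^r$ inequalities.

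Multiplying these inequalities by $T_\eta(h)$ makes them affine in $h$. Hence $\mathcal D_\eta$ is a polytope in the compact set $\mathcal P_4\subset\mathbb R^{15}$, and its number of vertices is bounded independently of $\eta$.

Choose a sequence $\eta\to0$ along which the lists of vertices converge. By the first inclusion in (16), the convex hull of the limit points contains $\overline\Gamma^*_4\cap\mathcal P_4$. By the second inclusion and convexity, it is contained in that set. So $\overline\Gamma^*_4\cap\mathcal P_4$ is a polytope. It generates the cone $\overline\Gamma^*_4$, which contradicts F4. ∎

### C. Theorem 4

Suppose that the algorithm exists, and let an integer vector $h$ on $m$ elements be given. If $h$ is not a polymatroid, it is not in $\overline\Gamma^*_m$. If $h=0$, it is. Otherwise, divide it by $h(N)$, which does not affect membership, so that $h\in\mathcal P_m$.

Let $\mathcal U$ be the set of all labels, and compute $\Phi_K$. By (16), $h\in\overline\Gamma^*_m$ if and only if

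$$\forall\eta\in(0,1/4]:\quad\Phi_K\big(Q_\eta,\ R(h,\eta)/T_\eta(h)\big).$$

The entries of $Q_\eta$ and $R(h,\eta)$, and the quantity $T_\eta(h)$, are explicit polynomials in $\eta$ with rational coefficients. The displayed statement is therefore a first-order sentence over the reals, and Tarski's procedure [22] decides it. This contradicts F5. ∎
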